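\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{On induced saturation for graphs of girth at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is called {\it $H$-induced-saturated} when it has no induced copy of $H$ but acquires one whenever a single edge is deleted or added.
Cho, Choi, and Park constructed such graphs for the paths $P_{3n}$, and it is now known that $P_4$ is the only path with an edge for which no finite example exists.

We prove that $P_4$ remains the only exception among all graphs that have an edge and no cycle of length 3 or 4.
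In particular, this settles the existence problem for all trees and forests.
The proof rests on a general construction, which also shows that finite $H$-induced-saturated graphs exist for almost every graph $H$.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple.
We write $P_n$, $C_n$, and $K_n$ for the path, the cycle, and the complete graph on $n$ vertices.
The complement of $G$ is $\overline G$, and its maximum degree is $\Delta(G)$.
The disjoint union and the join of $G$ and $G'$ are $G\cup G'$ and $G\vee G'$.
Forests have infinite girth.
A graph is {\it $H$-free} if it has no induced subgraph isomorphic to $H$.
Two distinct vertices are {\it twins} if they have the same neighborhood, and {\it adjacent twins} if they have the same closed neighborhood.

Classical saturation theory studies graphs that avoid $H$ as a subgraph and are edge-maximal with this property; see \cite{EHM} and the survey \cite{FFS}.
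Such graphs can be built greedily, so the interest lies in their number of edges.
For induced subgraphs, deleting an edge can also create a copy of $H$, and existence itself becomes a problem.
Call an edge $e$ of $G$ {\it $H$-critical} if $G-e$ contains an induced copy of $H$, and call a non-edge $e$ {\it $H$-critical} if $G+e$ does.
A graph on at least two vertices is {\it $H$-induced-saturated} if it is $H$-free and all of its edges and non-edges are $H$-critical.
This notion grew out of work of Martin and Smith~\cite{MS}, and was studied by Behrens et al.~\cite{BESYY} and by Axenovich and Csik\'os~\cite{AC}.
Note that $G$ is $H$-induced-saturated if and only if $\overline G$ is $\overline H$-induced-saturated.

\begin{ques}[see \cite{AC,FHHS2}]\label{ques:main}
For which graphs $H$ is there an $H$-induced-saturated graph?
\end{ques}

There is none if $H$ is complete or edgeless on at least three vertices, and none if $H=P_4$~\cite{MS}.
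For longer paths, R\"aty~\cite{Raty} solved the case of $P_6$, and Cho, Choi, and Park~\cite{CCP} solved $P_{3n}$ for all $n$.
Dvo\v r\'ak~\cite{Dvorak} then solved $P_k$ for all $k\ge6$, and Bonamy et al.~\cite{BGJMS} found examples for $P_5$.
All cycles of length at least 4 have induced-saturated graphs as well~\cite{BESYY,FHHS1,Choi}; the long even cycles were settled only recently, by Choi~\cite{Choi}.
For trees other than paths, the known results cover special families, such as stars~\cite{BESYY}, spiders, and certain trees with a unique vertex of maximum degree~\cite{AC}.

Two relaxations of Question~\ref{ques:main} have been answered in full.
Bonamy et al.~\cite{BGJMS} showed that a countably infinite example exists whenever $H$ is neither complete nor edgeless.
Fan, Hajebi, Hajebi, and Spirkl~\cite{FHHS2} conjectured that for every non-complete $H$ there is a finite $H$-free graph, not edgeless, in which all edges are $H$-critical.
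Liu~\cite{Liu} gave a computer-assisted proof of this conjecture.
Neither result gives a finite graph in which edges and non-edges are critical at the same time.

Our main theorem answers Question~\ref{ques:main} for all graphs of girth at least 5.
It contains the results above on paths, on trees, and on cycles of length at least 5.

\begin{thm}\label{thm:girth}
Let $H$ be a graph of girth at least $5$ with at least one edge.
There is an $H$-induced-saturated graph if and only if $H\ne P_4$.
In particular, $P_4$ is the only forest with an edge that has no induced-saturated graph.
\end{thm}

Most cases follow by applying a general criterion to $\overline H$.
Call a graph {\it triangle-generated} if its vertices can be ordered as $v_1,\ldots,v_m$ so that $v_1v_2$ is an edge and, for each $i\ge3$, the vertex $v_i$ forms a triangle with two of $v_1,\ldots,v_{i-1}$.

\begin{thm}\label{thm:general}
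Let $F_0$ be an induced subgraph of a graph $F$ such that $F_0$ is $3$-connected, is triangle-generated, and has no twins.
If $F$ has an edge $e$ and a non-edge $f$ such that $F-e$ and $F+f$ are $F_0$-free, then there are infinitely many $F$-induced-saturated graphs.
\end{thm}

Recall that a graph is {\it locally connected} if every neighborhood induces a connected subgraph.

\begin{cor}\label{cor:general}
There are infinitely many $H$-induced-saturated graphs in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $H$ is $3$-connected, locally connected, not complete, and has no twins.
\item $H$ has an edge, no adjacent twins, and at least $3\Delta(H)+2$ vertices.
\end{enumerate}
Moreover, the proportion of graphs $H$ on $\{1,\ldots,h\}$ that have an $H$-induced-saturated graph tends to $1$ as $h\to\infty$.
\end{cor}

The proof of Theorem~\ref{thm:general} has two steps.
The first produces a graph $\Gamma$ in which all edges and one non-edge are critical.
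It is a variant of Liu's deletion criterion~\cite{Liu}, which relies on a lifting theorem of Auinger, Bitterlich, and Otto.
For triangle-generated graphs we give an elementary proof using mod 2 homology covers, in the spirit of Otto's acyclic hypergraph covers~\cite{Otto}.
The ideas of gluing copies of $F+f$ along pairs of vertices, of excluding a well-connected subgraph $F_0$ in place of $F$, and of collapsing twins all appear in~\cite{BGJMS}.
The second step is the main new ingredient.
It assembles blow-ups of $\Gamma$ so that {\it every} non-edge plays the role of the one critical non-edge of $\Gamma$.
Its cyclic arrangement of levels is a device familiar from finite models of two-variable logic~\cite{GKV}.

Section~\ref{sec:general} contains the proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:general}, and Section~\ref{sec:girth} contains the proof of Theorem~\ref{thm:girth}.
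Section~\ref{sec:rmk} describes what remains open.
Three small graphs are treated in the appendix.

\section{Proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:general}}\label{sec:general}

We begin by deducing the corollary from the theorem.

\begin{proof}[Proof of Corollary~\ref{cor:general}]
(i) Let $S$ be a maximal vertex set inducing a triangle-generated subgraph of $H$, and suppose $S\ne V(H)$.
Some $x\in S$ has a neighbor outside $S$, and $x$ also has a neighbor in $S$.
Since $N(x)$ induces a connected graph, there are adjacent vertices $y\in N(x)\cap S$ and $z\in N(x)\setminus S$.
Then $z$ can be added to $S$, a contradiction.
So $H$ is triangle-generated.
Now apply Theorem~\ref{thm:general} with $F=F_0=H$ and any $e$ and $f$.
The graphs $H-e$ and $H+f$ are $H$-free because they have the wrong number of edges.

(ii) Let $\Delta=\Delta(H)\ge1$.
Any set of at least $2\Delta+1$ vertices induces a connected subgraph of $\overline H$.
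Otherwise it splits into two non-empty parts that are completely joined in $H$, and one part has more than $\Delta$ vertices.
Hence $\overline H$ is 3-connected and locally connected.
It is not complete and has no twins, so (i) applies to $\overline H$.

Finally, with probability tending to 1, a uniformly random graph on $\{1,\ldots,h\}$ has the following property: for all disjoint vertex sets $A,B$ with $|A|+|B|\le4$, some other vertex is adjacent to all of $A$ and none of $B$.
Every graph with this property satisfies (i).
\end{proof}

Theorem~\ref{thm:general} is the combination of the next two propositions.

\begin{prop}\label{prop:global}
Let $F_0$ be a triangle-generated induced subgraph of $F$ with no twins.
Suppose that there is an $F_0$-free graph $\Gamma$ in which every edge and at least one non-edge is $F$-critical.
Then there are infinitely many $F$-induced-saturated graphs.
\end{prop}

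\begin{prop}\label{prop:seed}
Let $F_0$ be a $3$-connected triangle-generated induced subgraph of $F$.
Suppose that $F-e$ and $F+f$ are $F_0$-free for an edge $e$ and a non-edge $f$ of $F$.
Then there is an $F_0$-free graph $\Gamma$ in which every edge and at least one non-edge is $F$-critical.
\end{prop}

We prove Proposition~\ref{prop:global} in Subsections~\ref{subsec:Gn} and~\ref{subsec:sat}, and Proposition~\ref{prop:seed} in Subsections~\ref{subsec:lift} and~\ref{subsec:free}.

\subsection{The construction of $G_n$}\label{subsec:Gn}

Fix a graph $\Gamma$ and a non-edge $uv$ of $\Gamma$.
The vertex set of $G_n$ will be partitioned into copies of $\Gamma$, called {\it cores}.
Let $C$ be a core and let $x\notin C$.
To {\it attach $x$ to $C$ as $u$} means to join $x$ to the copies in $C$ of the vertices of $N_\Gamma(u)$.
Attaching as $v$ is defined in the same way.
Every edge between different cores will come from an attachment, and no vertex will be attached twice to the same core.

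We first build a graph $D$, the {\it gadget}.
Let $\mathcal K=\mathbb Z_4\times V(\Gamma)$ be the set of {\it colors}, and let $\Pi=\mathcal K\cup\{\pi_u,\pi_v\}$ be the set of {\it ports}, where $\pi_u$ and $\pi_v$ are new symbols.
The gadget has a core $\Gamma_{\pi,\kappa}$ for each $(\pi,\kappa)\in\Pi\times\mathcal K$, and one further core $\Gamma_*$.
Each core has a {\it level} in $\mathbb Z_4$: the level of $\Gamma_{\pi,(i,w)}$ is $i+1$, and the level of $\Gamma_*$ is $0$.
The copy of $w$ in a core of level $i$ receives the color $(i,w)$.

For a vertex $x$ outside $D$, to {\it plug $x$ into $D$ at the port $\pi$} means the following:
\begin{itemize}
\item attach $x$ as $u$ to $\Gamma_{\pi,\kappa}$ for every $\kappa\in\mathcal K$;
\item if $\pi=\pi_u$, also attach $x$ to $\Gamma_*$ as $u$; if $\pi=\pi_v$, also attach $x$ to $\Gamma_*$ as $v$.
\end{itemize}
Let $S_\pi\subseteq V(D)$ be the set of vertices to which this operation joins $x$.
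We complete the gadget by the following rule.
\begin{itemize}
\item For each port $\pi$ and each $y\in V(D)\setminus S_\pi$, attach $y$ as $v$ to $\Gamma_{\pi,\kappa}$, where $\kappa$ is the color of $y$.
\end{itemize}
This rule attaches vertices of level $i$ only to cores of level $i+1$.
In particular, the coloring of $D$ is proper.

Call a map $\varphi:V(D)\to\Pi$ {\it admissible} if every edge $xy$ of $D$ satisfies $\varphi(x)\ne\varphi(y)$ and $\{\varphi(x),\varphi(y)\}\ne\{\pi_u,\pi_v\}$.
The coloring is admissible.
It stays admissible if we change its value at one vertex to $\pi_u$ or to $\pi_v$, or if we change its values at two non-adjacent vertices to $\pi_u$ and $\pi_v$.
Let $M$ be the number of admissible maps.

To form $G_n$, take $n$ {\it left} copies and $n$ {\it right} copies of the gadget.
For each pair consisting of a left and a right gadget, choose one of the two as the {\it source} and the other as the {\it target}, and choose an admissible map $\varphi$.
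Then plug every vertex $x$ of the source into the target at the port $\varphi(x)$.
There are no edges between distinct gadgets on the same side.
We make the choices so that the following holds.
\begin{itemize}
\item[$(*)$] For any two distinct gadgets $D',D''$ on the same side and any admissible maps $\varphi',\varphi''$, there is a gadget into which $D'$ is plugged by $\varphi'$ and $D''$ is plugged by $\varphi''$.
\end{itemize}
If the choices are uniform and independent, then $(*)$ fails with probability at most $2n^2M^2\bigl(1-\frac1{4M^2}\bigr)^n$.
So $G_n$ exists for all large $n$.

For a core $C$ of $G_n$, let $A(C)$ be the set of vertices attached to $C$.
Write $C'\to C$ if some vertex of the core $C'$ is attached to $C$.

\begin{lem}\label{lem:attach}
The graph $G_n$ has the following properties.
\begin{enumerate}[\rm(a)]
\item The relation $\to$ has no directed cycle of length at most $3$.
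\item For every core $C$, the set $A(C)$ is independent.
\item Any two distinct non-adjacent vertices are attached to a common core, one as $u$ and the other as $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Inside a gadget, every arc raises the level by $1$ modulo $4$.
A cycle of length at most 3 cannot meet three gadgets, since two of them would be on the same side.
It cannot meet exactly two gadgets either, since all arcs between them go from the source to the target.

(b) Let $C$ lie in the gadget $D$, and let $x,y\in A(C)$ be distinct.
Suppose first that both are outside $D$, so that they are on the same side.
If they are in different gadgets, they are non-adjacent.
If they are in the same gadget, then their ports in $D$ are equal or are $\pi_u$ and $\pi_v$, so they are non-adjacent by admissibility.

Now suppose $y\in V(D)$.
Then $C=\Gamma_{\pi,\kappa}$, where $y$ has color $\kappa$ and $y\notin S_\pi$.
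If $x\in V(D)$, then $x$ also has color $\kappa$, so it is not adjacent to $y$.
Otherwise $x$ is plugged into $D$ at $\pi$.
Its neighborhood in $D$ is then exactly $S_\pi$, which does not contain $y$.

(c) Let $x$ and $y$ be non-adjacent.
If they are on opposite sides, we may assume that $x$ is plugged into the gadget of $y$, say at $\pi$.
Then $y\notin S_\pi$.
If $\kappa$ is the color of $y$, then $x$ is attached as $u$ and $y$ is attached as $v$ to the core $\Gamma_{\pi,\kappa}$ of that gadget.

If they are on the same side, in the same gadget or not, then $(*)$ gives a gadget into which $x$ is plugged at $\pi_u$ and $y$ is plugged at $\pi_v$.
Its core $\Gamma_*$ is as required.
\end{proof}

\subsection{The graph $G_n$ is induced-saturated}\label{subsec:sat}

A {\it blow-up} of a graph is obtained by replacing each vertex with a non-empty independent set of copies, where two copies are adjacent exactly when the original vertices are.
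An induced subgraph without twins uses at most one copy of each vertex.
This gives the following lemma.

\begin{lem}\label{lem:blowup}
If $F_0$ has no twins, then every blow-up of an $F_0$-free graph is $F_0$-free.
\end{lem}

For a core $C$ of $G_n$, call $C\cup A(C)$ the {\it cell} of $C$.

\begin{lem}\label{lem:cells}
Every cell induces a blow-up of $\Gamma$, in which the vertices attached as $u$ or $v$ are copies of $u$ or $v$, respectively.
Every edge of $G_n$ lies in exactly one cell, and every triangle of $G_n$ lies in a cell.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:attach}(a), all attachments between two given cores go in the same direction.
So the edges between $x\in A(C)$ and $C$ are exactly those created by attaching $x$ to $C$.
Since $A(C)$ is independent and $uv$ is a non-edge of $\Gamma$, the first statement follows.

As $A(C)$ is independent, an edge in the cell of $C$ has an end in $C$.
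Hence an edge inside a core lies only in the cell of that core.
An edge between cores $C'$ and $C$ with $C'\to C$ lies in the cell of $C$ and in no other.
Orient such an edge towards its end in $C$.

Now consider a triangle.
None of its vertices receives arcs from both of the others, since these would be adjacent vertices of some $A(C)$.
If the triangle met three cores, it would therefore be cyclically oriented, contrary to Lemma~\ref{lem:attach}(a).
So two of its vertices lie in a common core $C$.
If the third vertex $x$ is not in $C$, then both edges at $x$ point the same way, and hence away from $x$.
Thus $x\in A(C)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Construct $G_n$ from $\Gamma$ and an $F$-critical non-edge $uv$.
Suppose that $v_1,\ldots,v_m$ induce $F_0$ in $G_n$, ordered as in the definition of triangle-generated.
Let $Q$ be the cell containing the edge $v_1v_2$.
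If $v_1,\ldots,v_{i-1}\in Q$, then $v_i$ forms a triangle with an edge of $Q$.
This triangle lies in a cell, which must be $Q$ because the edge lies in only one cell.
So the whole copy of $F_0$ lies in $Q$, contradicting Lemmas~\ref{lem:blowup} and~\ref{lem:cells}.
Hence $G_n$ is $F_0$-free, and therefore $F$-free.

Let $x$ and $y$ be distinct vertices of $G_n$.
If they are adjacent, then in some cell they are copies of the ends of an edge of $\Gamma$.
If they are not, then by Lemma~\ref{lem:attach}(c) they are copies of $u$ and $v$ in some cell.
In both cases, choose from that cell one copy of every other vertex of $\Gamma$.
This gives an induced copy of $\Gamma$ in which $xy$ is $F$-critical.
Thus $G_n$ is $F$-induced-saturated for all large $n$.
\end{proof}

\subsection{Block systems and their lifts}\label{subsec:lift}

Let $F$, $F_0$, $e$, and $f$ be as in Proposition~\ref{prop:seed}.
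A {\it block system} is a graph $X$ together with a family of vertex sets, called {\it blocks}, such that
\begin{enumerate}[(B1)]
\item every block induces $F+f$ or $F-e$, and some block induces $F-e$;
\item every edge $xy$ of $X$ lies in a block $B$ with $X[B]-xy\cong F$.
\end{enumerate}
In a block system, every edge and at least one non-edge is $F$-critical.
So our task is to find an $F_0$-free block system.

Block systems exist.
Indeed, with probability tending to 1, a large random graph contains an induced $F-e$, and each of its edges plays the role of $f$ in an induced $F+f$.
We may then take as blocks all sets inducing $F-e$ or $F+f$.

A {\it pair} of a block system is a 2-element subset of a block.
The {\it incidence graph} $I$ is the bipartite graph whose {\it nodes} are the blocks and the pairs, with each block joined to the pairs it contains.
For $x\in V(X)$, let $I_x$ be the subgraph of $I$ induced by the nodes containing $x$.
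For $x\ne y$, the graph $I_x\cap I_y$ is either empty or a star with center $\{x,y\}$.

Define a graph $\tilde I$ as follows.
Its nodes are all $(N,c)$ with $N\in V(I)$ and $c\subseteq E(I)$.
For every edge $NN'$ of $I$ and every $c$, join $(N,c)$ to $(N',c+\{NN'\})$, where $+$ denotes symmetric difference.
We say that $(N,c)$ lies {\it over} $N$, and we call it a block node or a pair node according to the type of $N$.
It has exactly one neighbor over each neighbor of $N$.
Moreover, for every walk in $\tilde I$ from $(N,c)$ to $(N',c')$,
\begin{equation}\label{eq:parity}
c+c'=\{\text{edges of $I$ used an odd number of times by the projected walk}\}.
\end{equation}

We now define the {\it lift} $\tilde X$.
Its vertices are all $\tilde x=(x,K)$, where $x\in V(X)$ and $K$ is a component of the preimage of $I_x$ in $\tilde I$.
We say that $\tilde x$ lies over $x$, and that the nodes of $K$ {\it hold} $\tilde x$.
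Thus a node over $N$ holds exactly one vertex over each $x\in N$, and no other vertex.
Two vertices $\tilde x$ and $\tilde y$, lying over $x$ and $y$, are adjacent if $xy\in E(X)$ and some node holds both.
The blocks of $\tilde X$ are the sets held by the block nodes.

\begin{lem}\label{lem:lift}
If some node holds two distinct vertices $\tilde x$ and $\tilde y$, then exactly one pair node holds both, and the block nodes holding both are exactly its neighbors.
Moreover, $\tilde X$ is a block system with incidence graph $\tilde I$, and the girth of $\tilde I$ is at least twice that of $I$.
\end{lem}

\begin{proof}
The vertices $x$ and $y$ below $\tilde x$ and $\tilde y$ are distinct.
The edges of $I$ at the pair $\{x,y\}$ lie in both $I_x$ and $I_y$.
So a block node holding $\tilde x$ and $\tilde y$ has a neighbor over $\{x,y\}$ that holds both, and all neighbors of such a pair node hold both.

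Suppose that $(\{x,y\},c)$ and $(\{x,y\},c')$ each hold $\tilde x$ and $\tilde y$.
By \eqref{eq:parity}, the edge set $c+c'$ has even degree at every node and is contained in both $I_x$ and $I_y$.
Since $I_x\cap I_y$ is a star, $c=c'$.
This proves the first statement.

Two block nodes holding the same set lie over the same block and have a common neighbor, so they are equal.
Together with the first statement, this identifies $\tilde I$ with the incidence graph of $\tilde X$.
Each block of $\tilde X$ projects isomorphically onto the block below it, which gives (B1).
An edge $\tilde x\tilde y$ lies in a block over every block containing $x$ and $y$, which gives (B2).

Finally, a cycle of $\tilde I$ projects to a closed walk in $I$ that never immediately retraces an edge.
The edges of this walk therefore contain a cycle of $I$, and by \eqref{eq:parity} each of them is used at least twice.
\end{proof}

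From now on, we identify each node of $\tilde I$ with the set of vertices that it holds.

\subsection{An $F_0$-free block system}\label{subsec:free}

\begin{lem}\label{lem:local}
Suppose that $I$ has girth at least $g\ge6$.
\begin{enumerate}[\rm(a)]
\item Every triangle of $\tilde X$ lies in a block.
\item Let $R$ be a path in $\tilde I$ of length less than $g-2$, from a node containing $\tilde x$ to a node containing $\tilde y$.
If $\tilde x=\tilde y$, then every node of $R$ contains $\tilde x$.
If $\tilde x\tilde y$ is an edge, then some node of $R$ contains both $\tilde x$ and $\tilde y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\tilde x\tilde y\tilde z$ be a triangle over $xyz$, with pair nodes $(\{x,y\},c_1)$, $(\{x,z\},c_2)$, and $(\{y,z\},c_3)$.
By \eqref{eq:parity},
\[
c_1+c_2\subseteq E(I_x),\qquad c_1+c_3\subseteq E(I_y),\qquad c_2+c_3\subseteq E(I_z),
\]
and the nodes of odd degree in $d=c_1+c_2$ are exactly $\{x,y\}$ and $\{x,z\}$.
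Since $d=(c_1+c_3)+(c_2+c_3)$, every edge of $d$ lies in $I_x\cap I_y$ or in $I_x\cap I_z$.
Hence every edge of $d$ is incident with $\{x,y\}$ or $\{x,z\}$.

A block incident with an edge of $d$ has even degree in $d$, so it is joined in $d$ to both of these pairs.
As $I$ has no 4-cycle and $d\ne\emptyset$, there is exactly one such block $B$, and $d$ is the path $\{x,y\},B,\{x,z\}$.
Therefore $(\{x,y\},c_1)$ and $(\{x,z\},c_2)$ have a common neighbor over $B$.
This block contains $\tilde x$, $\tilde y$, and $\tilde z$.

(b) Since $R$ has length less than $g$, it projects to a path $R_0$ of $I$.
By \eqref{eq:parity}, the projection of any walk with the same ends as $R$ uses every edge of $R_0$.
If $\tilde x=\tilde y$, then the ends of $R$ are joined by a walk over $I_x$.
So $R_0\subseteq I_x$, and every node of $R$ contains $\tilde x$.

Suppose that $\tilde x\tilde y$ is an edge.
Some node contains both vertices, so the ends of $R$ are joined by a walk over $I_x$ followed by a walk over $I_y$.
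Thus every edge of $R_0$ lies in $I_x$ or in $I_y$.
Let $N$ be the first node of $R_0$ containing $y$, and let $N'$ be the last node of $R_0$ containing $x$.
Let $\tilde N$ and $\tilde N'$ be the corresponding nodes of $R$.
The edges of $R_0$ before $N$ are not in $I_y$, so they are in $I_x$, and hence $\tilde x\in\tilde N$.
Symmetrically, $\tilde y\in\tilde N'$.

Now $N$ and $N'$ both lie in the star $I_x\cap I_y$, so they are joined in this star by a path of length at most 2.
By the girth assumption, this path is the part of $R_0$ between $N$ and $N'$.
It lies in $I_y$, so $\tilde y\in\tilde N$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
Let $m=|V(F_0)|\ge4$ and $g=2m+2$.
By applying Lemma~\ref{lem:lift} repeatedly, we obtain a block system $X$ whose incidence graph $I$ has girth at least $g$.
We show that $\Gamma=\tilde X$ is $F_0$-free.
Suppose instead that $W=\{v_1,\ldots,v_m\}$ induces $F_0$, ordered as in the definition of triangle-generated.

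We grow a connected subgraph $T$ of $\tilde I$ whose nodes cover $W$, starting from the pair node $\{v_1,v_2\}$.
Suppose that the nodes of $T$ cover $v_1,\ldots,v_{i-1}$, and let $v_iv_jv_k$ be a triangle with $j,k<i$.
By Lemma~\ref{lem:local}(b), some node of $T$ contains $v_j$ and $v_k$.
This node is the pair $\{v_j,v_k\}$ or one of its neighbors.
Add to $T$ this pair and a block containing the triangle, which exists by Lemma~\ref{lem:local}(a), together with the edges joining them to $T$ and to each other.
Each step adds at most two nodes, so $T$ always has fewer than $2m=g-2$ nodes.
This justifies the use of Lemma~\ref{lem:local}(b), and it shows that $T$ is a tree.

By Lemma~\ref{lem:local}(b), the nodes of $T$ containing a given vertex of $W$ form a subtree, and every edge of $\Gamma[W]$ lies in a node of $T$.
So the sets $N\cap W$ with $N\in V(T)$ form a tree-decomposition of $F_0$.
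Adjacent nodes share at most two vertices, since one of them is a pair.
As $F_0$ is 3-connected, for each edge of $T$ the nodes on one side of that edge cover $W$.
Orient each edge towards such a side.
A node with no outgoing edge then contains all of $W$, and it is a block because $m\ge4$.
Thus $F-e$ or $F+f$ contains an induced $F_0$, a contradiction.
\end{proof}

Propositions~\ref{prop:global} and~\ref{prop:seed} together prove Theorem~\ref{thm:general}.

\section{Proof of Theorem~\ref{thm:girth}}\label{sec:girth}

Martin and Smith~\cite{MS} proved that there is no $P_4$-induced-saturated graph.
For the converse, we use the following known cases.

\begin{thm}\label{thm:known}
There is an $H$-induced-saturated graph if $\Delta(H)=1$ {\rm\cite[Theorem~3.3]{FHHS2}}, if $H=P_5$ {\rm\cite{BGJMS}}, if $H=C_5$ {\rm\cite{BESYY}}, and if $H=C_6$ {\rm\cite{FHHS1}}.
\end{thm}

The first lemma shows that the hypotheses of Theorem~\ref{thm:general} can fail only in very special situations.

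\begin{lem}\label{lem:structure}
Let $J\ne C_6$ be a non-null graph of girth at least $5$ in which every vertex has at least three non-neighbors.
Then $\overline J$ is $3$-connected and triangle-generated.
\end{lem}

\begin{proof}
Adjacency refers to $J$ throughout.
Suppose that deleting at most two vertices disconnects $\overline J$.
Then the remaining vertices split into two non-empty sets that are completely joined in $J$.
Since $J$ has no 4-cycle, one of these sets is a single vertex.
That vertex has at most two non-neighbors, a contradiction.
So $\overline J$ is 3-connected.

Since $J$ has no triangle, each vertex has two non-adjacent non-neighbors.
Hence $J$ has an independent set $Y$ of size 3.
Let $S\supseteq Y$ be maximal such that $\overline J[S]$ is triangle-generated, and suppose that there is a vertex $w\notin S$.
By maximality, the non-neighbors in $S$ of any vertex outside $S$ are pairwise adjacent.
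So such a vertex has at most two non-neighbors in $S$ and at least two neighbors in $Y$.
In particular, there is a second vertex $w'\notin S$.
As $w$ and $w'$ have at most one common neighbor, we can write $Y=\{a,b,z\}$ with $N(w)\cap Y=\{a,z\}$ and $N(w')\cap Y=\{b,z\}$.

We claim that every other vertex $s$ is adjacent to both $a$ and $b$.
If $s\notin S$, this holds because $s$ has two neighbors in $Y$ and shares at most one with each of $w$ and $w'$.
Let $s\in S$.
It is not adjacent to both $w$ and $w'$, so by symmetry we may assume that it is not adjacent to $w$.
Then $s$ and $b$ are non-neighbors of $w$ in $S$, so they are adjacent.
Hence $s$ is not adjacent to $w'$, and the same reasoning shows that $s$ is adjacent to $a$.

There is at most one such $s$, since $J$ has no 4-cycle.
There is at least one, since $w$ has three non-neighbors.
So $J$ has the spanning cycle $awzw'bs$, which has no chord by the girth condition.
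Thus $J=C_6$, a contradiction.
\end{proof}

The next lemma will handle graphs with a nearly dominating vertex.
The obstruction is an induced star, as in \cite{AC}.
The host is the complement of a Kneser graph, a family used for one-sided saturation in \cite{FHHS2}.

\begin{lem}\label{lem:kneser}
Let $H$ be a triangle-free graph with a unique vertex $c$ of maximum degree $k+1\ge3$.
If $c$ has two neighbors $a$ and $b$ of degree at most $2$, then there is an $H$-induced-saturated graph.
\end{lem}

\begin{proof}
For large $n$, let $G$ be the graph on the $k$-subsets of $\{1,\ldots,n\}$ in which two distinct sets are adjacent when they intersect.
A $k$-set cannot meet $k+1$ pairwise disjoint sets, so $G$ is $H$-free.
By symmetry, it suffices to find, for each $t\in\{0,\ldots,k-1\}$, one $H$-critical pair of sets with exactly $t$ common elements.
We assign to each vertex of $H$ a set of size at most $k$, and then pad each set to size $k$ with elements used nowhere else.

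For $t=0$, assign to each vertex the set of its incident edges in $H-ca$.
The padded sets induce $H-ca$, and the sets of $c$ and $a$ are disjoint.

For $t\ge1$, assign to each vertex the set of its incident edges in $H$.
Identify the two elements $ca$ and $cb$, and add the same $t-1$ new elements to the sets of $a$ and $b$.
The set of $c$ now has size $k$.
The sets of $a$ and $b$ have size at most $t+1\le k$ and share exactly $t$ elements.
The padded sets induce $H+ab$.

In both cases any two of the sets share at most $k-1$ elements, so they are distinct vertices of $G$.
\end{proof}

Let $S_{2,2}$ be the tree consisting of two adjacent vertices with two leaves attached to each.
The following lemma is proved in the appendix.

\begin{lem}\label{lem:small}
There is an $H$-induced-saturated graph for each $H\in\{S_{2,2},\,P_4\cup K_1,\,P_4\cup K_2\}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
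Let $H\ne P_4$ have girth at least 5 and at least one edge.
By Theorem~\ref{thm:known}, we may assume that $\Delta(H)\ge2$ and $H\notin\{P_5,C_5,C_6\}$.
Obtain $H_0$ from $H$ by deleting one vertex from every component isomorphic to $K_2$.
In a triangle-free graph, adjacent twins form such a component.
Hence $H_0$ has no adjacent twins.

Suppose first that every vertex of $H_0$ has at least three non-neighbors in $H_0$.
Put $F=\overline H$ and $F_0=\overline{H_0}$.
Then $F_0$ has no twins, and it is 3-connected and triangle-generated by Lemma~\ref{lem:structure}.
A component of $H$ with at least three vertices contains both an edge $f$ and a non-edge $e$ of $H$.
The graphs $F-e$ and $F+f$ are blow-ups of $F_0-e$ and $F_0+f$, which are $F_0$-free by an edge count.
By Lemma~\ref{lem:blowup}, $F-e$ and $F+f$ are $F_0$-free.
Theorem~\ref{thm:general} now gives an $F$-induced-saturated graph, and its complement is $H$-induced-saturated.

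We may therefore assume that a vertex $c$ of maximum degree in $H_0$ has at most two non-neighbors in $H_0$.
Let $Z$ be the set of these non-neighbors.

Suppose that $\Delta(H)\ge3$.
The set $N(c)$ is independent, and each vertex of $Z$ has at most one neighbor in it.
So the vertices of $Z$ have degree at most 2.
The vertices of $N(c)$ also have degree at most 2, except that one of them may be adjacent to two vertices of $Z$ and have degree 3.
If this exception occurs and $\Delta(H)=3$, then $H=H_0=S_{2,2}$, and Lemma~\ref{lem:small} applies.
Otherwise $c$ is the unique vertex of maximum degree in $H$, and Lemma~\ref{lem:kneser} applies.

Finally, suppose that $\Delta(H)=2$, so that $H_0$ has at most five vertices.
Since $H\notin\{P_4,P_5,C_5\}$, either $H_0=P_4\cup K_1$, or $H_0$ consists of $P_3$ and at most two isolated vertices.
In the first case, $H$ is $P_4\cup K_1$ or $P_4\cup K_2$, and Lemma~\ref{lem:small} applies.
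In the second case, take the disjoint union of $|V(H)|$ triangles.
This graph is $P_3$-free.
Deleting or adding any edge creates an induced $P_3$, and the other components of $H$ can be found in untouched triangles.
\end{proof}

\section{Remarks and further research directions}\label{sec:rmk}

Theorem~\ref{thm:girth} and Corollary~\ref{cor:general} answer Question~\ref{ques:main} for all graphs of girth at least 5, for their complements, and for almost all graphs.
We have not answered it for every graph.
As noted in \cite{FHHS2}, complete graphs, edgeless graphs, and $P_4$ are the only known negative instances.

\begin{ques}
Apart from complete and edgeless graphs, are there only finitely many graphs $H$ with no $H$-induced-saturated graph? Is $P_4$ the only one?
\end{ques}

Our construction needs triangles in $H$ or $\overline H$ to confine a copy to a single cell, and it needs the absence of twins to make blow-ups harmless.
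The {\it bull} is the triangle with pendant edges at two of its vertices.
The following natural test cases lie outside Theorem~\ref{thm:general}, even after complementation.

\begin{ques}
Is there an $H$-induced-saturated graph when $H$ is the bull, or when $H=K_{t,t}$ with $t\ge3$?
\end{ques}

The repeated lifts in Subsection~\ref{subsec:free} make our graphs extremely large.
By contrast, the $P_k$-induced-saturated graph of Dvo\v r\'ak~\cite{Dvorak} has only $2k-2$ vertices.

\begin{ques}
Does every tree $T$ on $k\ge5$ vertices have a $T$-induced-saturated graph whose order is bounded by a polynomial in $k$?
\end{ques}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:small} for $S_{2,2}$}

We show that the 4-dimensional hypercube is $S_{2,2}$-induced-saturated.
Its vertices are the subsets of $\{1,2,3,4\}$, written as strings, and two subsets are adjacent when they differ in one element.
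Its automorphism group is transitive on the ordered pairs at any given distance.

In a copy of $S_{2,2}$, we may assume that the centers are $\emptyset$ and $1$.
Each center uses two of the directions $2,3,4$ for its leaves, so some direction $i$ is used by both.
The leaves $i$ and $1i$ are adjacent, so the copy is not induced.

The table gives an induced $S_{2,2}$ after changing one pair at each possible distance.
\begin{center}
\begin{tabular}{l|l|l|l}
change & centers & leaves of first center & leaves of second center\\ \hline
delete $\{3,13\}$ & $\emptyset,\ 1$ & $2,\ 3$ & $13,\ 14$\\
add $\{\emptyset,12\}$ & $\emptyset,\ 12$ & $3,\ 4$ & $123,\ 124$\\
add $\{\emptyset,123\}$ & $\emptyset,\ 123$ & $1,\ 4$ & $23,\ 1234$\\
add $\{\emptyset,1234\}$ & $\emptyset,\ 1234$ & $1,\ 2$ & $123,\ 124$
\end{tabular}
\end{center}

\subsection*{Proof of Lemma~\ref{lem:small} for $P_4\cup K_1$ and $P_4\cup K_2$}

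The complements of these graphs are $P_4\vee K_1$ and $P_4\vee\overline{K_2}$.
Let $F$ be either of them, and let $F_0=P_4\vee K_1$.
Then $F_0$ is a triangle-generated induced subgraph of $F$ with no twins.
Put $\Gamma=(C_4\cup C_4)\vee\overline{K_2}$.
This graph is $P_4$-free, and hence $F_0$-free.

Every edge of $\Gamma$ lies in an induced octahedron $C_4\vee\overline{K_2}$.
The octahedron is edge-transitive, so deleting any one of its edges leaves $P_4\vee\overline{K_2}$.
Adding an edge between the two copies of $C_4$ also creates an induced $P_4\vee\overline{K_2}$.
Thus every edge and at least one non-edge of $\Gamma$ is $F$-critical.
Proposition~\ref{prop:global} gives an $F$-induced-saturated graph, and we take its complement.

\end{document}
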